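\documentclass[12pt]{amsart}

\usepackage[a4paper, hmargin=2.5cm, vmargin={3cm, 3cm}]{geometry}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{obs}{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[A length--area proof of the improved Liouville theorem]
{A length--area proof that a discrete harmonic function bounded on a large
portion of $\Z^2$ is constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buhovsky, Logunov, Malinnikova and Sodin showed that a discrete harmonic
function bounded on a $(1-\varepsilon)$ portion of $\Z^2$ is constant. We give
a short proof of their theorem, with $\varepsilon=10^{-7}$. It uses only
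Green's formula, Jensen's inequality and the classical Liouville theorem.
\end{abstract}
\maketitle

\section{Introduction}

A function $u\colon\Z^2\to\R$ is called harmonic if, for every $x$, the sum of
its values at the four neighbors of $x$ equals $4u(x)$. By the classical
Liouville theorem \cite[Theorem 5]{H}, every bounded harmonic function on $\Z^2$
is constant.

Buhovsky, Logunov, Malinnikova and Sodin \cite{BLMS} discovered that one may
allow an exceptional set of small positive density, on which nothing is assumed
about $u$. In this note we derive their result from a single length--area
inequality for the gradient of $u$.

\subsection{Main result}
Put $Q_N=\Z^2\cap[-N,N]^2$, and write $|E|$ for the cardinality of a finite
set $E$.

\begin{theorem}[{\cite[Theorem 1.1]{BLMS}}, with an explicit constant]\label{Main}
Let $\varepsilon=10^{-7}$. If $u$ is harmonic on $\Z^2$ and, for some $N_0$,
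\[
|Q_N\cap\{|u|\le1\}|\ge(1-\varepsilon)|Q_N|\qquad\text{for all } N\ge N_0,
\]
then $u$ is constant.
\end{theorem}

\subsection{Earlier work}
The original proof compares two exponential bounds for $\max_{Q_N}|u|$. The
upper one, Theorem (A) of \cite{BLMS}, uses the polynomial structure of $u$
along diagonals, the Remez inequality and a covering argument. The lower one,
Theorem (B), iterates a discrete three circle theorem, which in turn needs
quantitative analyticity and the Remez inequality. Bou-Rabee, Cooperman and
Ganguly \cite{BCG} found a topological proof of the upper bound, simplified the
proof of the three circle theorem, and extended the result to periodic planar
graphs. Gaitan Montejo, Garz\'on and Madrid \cite{GGM} recently replaced
boundedness by non-negativity, again by comparing two exponential bounds.

We need neither bound, and none of the tools just listed. The gradient of $u$
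defines a family of squares in the plane, and we add up their areas in a
truncated logarithmic metric. This sum is trivially $O(N^3)$ at scale $N$, while
the hypothesis makes it grow by a factor of $16$ each time the scale doubles. So
it vanishes, and the gradient is bounded.

The ingredients have classical sources. Passing from a discrete harmonic function
to a family of squares is the idea of Brooks, Smith, Stone and Tutte
\cite{BSST}; see \cite{CLR} for its place in discrete complex analysis.
Proposition \ref{pr:LA} is modeled on the length--area method of Ahlfors
\cite{A} and on Carleman's differential inequality \cite{C}, and the truncation
imitates the usual area estimate for minimal graphs. The closest earlier
argument is that of \cite{BCG}, which also exploits planarity inside a contour
that carries few large values of $u$.

\subsection{The squares of the gradient}
We identify $\R^2$ with $\C$. The points $c=x+(s+it)/4$, where $x\in\Z^2$ and
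$s,t\in\{-1,1\}$, will be called \emph{nodes}. They form a square grid of mesh
$1/2$. A cell of this grid is \emph{white} if it is centered at the midpoint of
an edge of $\Z^2$, and \emph{black} if it is centered at a vertex or at the
center of a face. This is a chessboard coloring, see Figure \ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\foreach \a in {-2,...,2}{\foreach \b in {-2,...,2}{
  \fill[black!25] (\a-0.25,\b-0.25) rectangle (\a+0.25,\b+0.25);}}
\foreach \a in {-2,...,1}{\foreach \b in {-2,...,1}{
  \fill[black!25] (\a+0.25,\b+0.25) rectangle (\a+0.75,\b+0.75);}}
\draw[very thin] (-2.25,-2.25) grid (2.25,2.25);
\foreach \a in {-2,...,2}{\foreach \b in {-2,...,2}{
  \fill (\a,\b) circle (1.5pt);}}
\draw[very thick] (-1.25,-1.25) rectangle (1.25,1.25);
\end{tikzpicture}
\caption{The lattice $\Z^2$, the black cells, and the contour $\Gamma_1$ of
Section \ref{s:low}.}\label{fig}
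\end{figure}

At the node $c=x+(s+it)/4$ we set
\[
p(c)=s\bigl(u(x+s)-u(x)\bigr),\qquad q(c)=t\bigl(u(x+it)-u(x)\bigr),\qquad
F(c)=p(c)-iq(c).
\]
Thus $p(c)$ is the rightward increment of $u$ along the horizontal edge of $\Z^2$
nearest to $c$, and $q(c)$ is the upward increment along the nearest vertical
edge. We extend $F$ to the sides of the cells by linear interpolation.

\begin{obs}
Let $u$ be harmonic. Then $F$ maps the boundary of each white cell into a line.
It maps the boundary of each black cell $B$, preserving orientation, onto the
boundary of a square $S_B$ with sides parallel to the axes (possibly a single
point).
\end{obs}

\begin{proof}
The four corners of a white cell share their nearest horizontal edge or their
nearest vertical edge, so either $p$ or $q$ is constant on them.

Suppose that $B$ is centered at $x\in\Z^2$, and let
$\lambda=u(x+1)-2u(x)+u(x-1)$. A step to the right along a side of $B$ keeps $q$
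and adds $\lambda$ to $p$. A step up keeps $p$ and adds
$u(x+i)-2u(x)+u(x-i)=-\lambda$ to $q$.

Suppose that $B$ is centered at $x+(1+i)/2$. Let
$\kappa=u(x+1+i)-u(x+1)-u(x+i)+u(x)$ and $\lambda=-i\kappa$. A step to the right
keeps $p$ and adds $\kappa$ to $q$. A step up keeps $q$ and adds $\kappa$ to $p$.

In both cases the two steps add $\lambda$ and $i\lambda$, respectively, to $F$.
Hence $F(z)=2\lambda z+\mathrm{const}$ on $\partial B$, with $\lambda$ real or
purely imaginary.
\end{proof}

\subsection{Two estimates of the area}
For $w=\xi+i\eta=\rho e^{i\theta}$ put $\|w\|=|\xi|+|\eta|$. Given $L>0$, let
\[
\Omega_L=\{w:\ 4<\|w\|<4e^L\},\qquad
\mu_L(E)=\iint_{E\cap\Omega_L}\frac{d\xi\,d\eta}{|w|^2}
=\iint_{E\cap\Omega_L}\frac{d\rho\,d\theta}{\rho}.
\]
For an integer $r\ge1$ define
\[
A_L(r)=\sum_B\mu_L(S_B),
\]
where $B$ runs over the black cells centered in the open square $(-r,r)^2$. This
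quantity is non-decreasing both in $r$ and in $L$. The sum has fewer than
$(4r)^2$ terms and $\mu_L(\C)=2\pi L$, so
\begin{equation}\label{eq:up}
A_L(r)\le 32\pi r^2L .
\end{equation}
This is where discreteness matters: for a harmonic function on $\R^2$, nothing
limits the number of times the gradient covers $\Omega_L$. The opposing estimate
is proved in Section \ref{s:low}.

\begin{theorem*}[{\bf C}]
Let $u$ be harmonic on $\Z^2$, let $N\ge1$ be an integer, and let
$0<\varepsilon\le10^{-7}$. If $|Q_{2N}\cap\{|u|>1\}|\le\varepsilon|Q_{2N}|$, then
\[
A_L(2N)\ge16A_L(N)\qquad\text{for every } L\ge N.
\]
\end{theorem*}

\subsection{Deduction of Theorem \ref{Main} from Theorem (C)}\label{ss:ded}
Fix $L>0$ and a positive integer $N\ge N_0$. Let $R=2^kN$, with $k$ so large that
$R\ge L$. Applying Theorem (C) to $A_R$ at the scales $N,2N,\dots,R/2$, and then
using \eqref{eq:up}, we get
\[
A_L(N)\le A_R(N)\le16^{-k}A_R(R)\le32\pi N^32^{-k}.
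\]
Letting $k\to\infty$ gives $A_L(N)=0$. Since $L$ and $N$ can be arbitrarily
large, every square $S_B$ either is a point or lies in $\{\|w\|\le4\}$.

Any two neighboring nodes are corners of a common black cell. Therefore, if
$\|F(c)\|>4$ at some node $c$, then $F$ takes the same value at the four
neighbors of $c$, and by induction at all nodes. So $F$ is bounded in any case.
This means that the harmonic functions $u(x+1)-u(x)$ and $u(x+i)-u(x)$ are
bounded. By the Liouville theorem they are constant, and $u$ is affine. A
non-constant affine function satisfies $|u|\le1$ at only $O(N)$ points of $Q_N$,
so $u$ is constant. \qed

\section{Lower bound for the area}\label{s:low}

It remains to prove Theorem (C). We fix $L$ and write $\Omega$, $\mu$, $A$ for
$\Omega_L$, $\mu_L$, $A_L$. Put
\[
h(w)=\min\bigl\{L,\ \log^+(\|w\|/4)\bigr\},
\]
so that $\Omega=\{0<h<L\}$.

\subsection{Green's formula}
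Since $h$ vanishes near the origin, the form $h\,d\theta$ has Lipschitz
coefficients on all of $\C$. The derivative $\partial h/\partial\rho$ equals
$1/\rho$ in $\Omega$ and vanishes almost everywhere outside $\Omega$. Hence, by
Green's formula,
\[
\int_{\partial S}h\,d\theta=\mu(S)
\]
for every square $S$ with sides parallel to the axes.

By the Observation, the integral of $h\,d\theta$ along the path $F(\partial B)$
equals $\mu(S_B)$ if the cell $B$ is black. If $B$ is white, the integral is zero,
because the path is closed and lies in a line.

For an integer $r\ge1$, let $\Gamma_r$ be the positively oriented boundary of
$[-r-\frac14,r+\frac14]^2$. It consists of $4(4r+1)$ sides of cells. We add up
the above integrals over all cells inside $\Gamma_r$. The interior sides cancel,
and all the cells counted in $A(r)$ are included, so
\begin{equation}\label{eq:green}
A(r)\le\int_{F(\Gamma_r)}h\,d\theta .
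\end{equation}

\subsection{Auxiliary lemma}
We use the norm $\|w\|$ because it changes with unit speed along horizontal and
vertical lines. As a result, one quantity controls both angles and areas.

\begin{lemma}\label{l:sq}
Let $S$ be a square with sides parallel to the axes, let $I$ be one of its sides,
and let $\delta=\max_Ih-\min_Ih$. Then
\[
\text{\rm(i)}\quad\int_{I\cap\Omega}|d\theta|\le\pi\delta,\qquad\qquad
\text{\rm(ii)}\quad\mu(S)\ge\frac12\log\cosh\frac\delta2 .
\]
\end{lemma}

\begin{proof}
The point of $I$ where $\|w\|$ is smallest cuts $I$ into at most two segments. On
each of them $\|w\|$ is monotone and changes with unit speed. Thus on
$I\cap\Omega$ we have
\[
|d\theta|\le\frac{|dw|}{|w|}\le\sqrt2\,\frac{|dw|}{\|w\|}=\sqrt2\,|dh|,
\]
and the integral in (i) is at most $2\sqrt2\,\delta\le\pi\delta$.

In (ii) we may assume that $\delta>0$. Put $a=4\exp(\min_Ih)$ and $b=ae^\delta$,
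so that $4\le a<b\le4e^L$. The side $I$ contains a segment of length $b-a$ along
which $t=\|w\|$ runs from $a$ to $b$. At the point of this segment with parameter
$t$, draw the perpendicular into $S$ of length $\min(t-a,b-t)$. It stays in $S$.
Its interior points satisfy $a<\|w\|<b$, so they lie in $\Omega$, and they also
satisfy $|w|\le\|w\|\le2t$. Therefore
\[
\mu(S)\ge\int_a^b\frac{\min(t-a,b-t)}{4t^2}\,dt
=\frac14\log\frac{(a+b)^2}{4ab}=\frac12\log\cosh\frac\delta2 .\qedhere
\]
\end{proof}

\subsection{The length--area inequality}
Call a side of a cell \emph{bad} if $\|F\|>4$ at one or both of its endpoints. By
convexity of the norm, $h$ vanishes on the image of every side that is not bad.
Let $m(r)$ be the number of bad sides in $\Gamma_r$.

\begin{prop}\label{pr:LA}
If $m(r)\le\min(r,L)$, then
\[
A(r)\le48\pi\,m(r)\bigl(A(r+1)-A(r)\bigr).
\]
\end{prop}

\begin{proof}
Write $m=m(r)$. If $m=0$, then $A(r)=0$ by \eqref{eq:green}, so we assume that
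$m\ge1$. Let $I_1,\dots,I_m$ be the images under $F$ of the bad sides in
$\Gamma_r$, and put
\[
\delta_j=\max_{I_j}h-\min_{I_j}h,\qquad D=\delta_1+\dots+\delta_m .
\]

{\it Step 1.} We show that
\begin{equation}\label{eq:one}
A(r)\le\pi\min(mD,D^2).
\end{equation}
Since $m\le r$, some side in $\Gamma_r$ is not bad, and so $h$ vanishes somewhere
on the path $F(\Gamma_r)$. Along this path $h$ changes only on the segments
$I_j$, by at most $\delta_j$ on each. Hence $0\le h\le D$ on $F(\Gamma_r)$.

A segment is seen from the origin at an angle of at most $\pi$, so
\eqref{eq:green} gives $A(r)\le\pi mD$. This is \eqref{eq:one} if $D\ge m$. If
$D<m$, then $h\le D<L$ on $F(\Gamma_r)$, so $h$ vanishes on
$F(\Gamma_r)\setminus\Omega$. In this case \eqref{eq:green} and Lemma
\ref{l:sq}\,(i) give
\[
A(r)\le D\sum_{j=1}^m\int_{I_j\cap\Omega}|d\theta|\le\pi D^2 .
\]

{\it Step 2.} Each side in $\Gamma_r$ belongs to exactly one black cell. The
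center of that cell has maximum norm $r$ or $r+\frac12$, so the cell is counted
in $A(r+1)$ but not in $A(r)$. No cell has more than two sides in $\Gamma_r$. By
Lemma \ref{l:sq}\,(ii) and Jensen's inequality for the convex function
$\log\cosh$,
\[
A(r+1)-A(r)\ge\frac14\sum_{j=1}^m\log\cosh\frac{\delta_j}2
\ge\frac m4\log\cosh\frac D{2m}.
\]
We have $\log\cosh t\ge\frac13\min(t,t^2)$ for $t\ge0$. On $[0,1]$ this follows
by integrating $\tanh t\ge2t/3$, and for $t\ge1$ it then follows by convexity.
Hence
\[
A(r+1)-A(r)\ge\frac{\min(mD,D^2)}{48\,m}.
\]
Together with \eqref{eq:one}, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem (C)}
The value of $F$ at a node depends on the values of $u$ at three lattice points,
and if $\|F\|>4$ at the node, then $|u|>1$ at one of these points. For a node on
$\Gamma_r$ with $r<2N$, the three points lie in $Q_{2N}$. Each lattice point is
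used by $12$ nodes. The contours $\Gamma_r$ are disjoint, so each node is an
endpoint of at most two of their sides. Consequently,
\[
\sum_{r=N}^{2N-1}m(r)\le24\,|Q_{2N}\cap\{|u|>1\}|
\le24\,\varepsilon(4N+1)^2\le600\,\varepsilon N^2 .
\]
Thus at least $N/2$ of the integers $r\in[N,2N)$ satisfy
$m(r)\le1200\,\varepsilon N$. For these $r$ we have $m(r)\le N\le\min(r,L)$, and
Proposition \ref{pr:LA} yields
\begin{equation}\label{eq:step}
A(N)\le A(r)\le2\cdot10^5\,\varepsilon N\bigl(A(r+1)-A(r)\bigr).
\end{equation}
Summing over these $r$ and using the monotonicity of $A$, we obtain
\[
A(N)\le4\cdot10^5\,\varepsilon\,A(2N)\le\tfrac1{16}A(2N).
\]
This proves Theorem (C), and with it Theorem \ref{Main}. \qed

\begin{remark}
It is asked in \cite{BLMS} whether the density hypothesis is needed only for
infinitely many $N$. We do not settle this, but the proof gives such a statement
at the cost of a logarithm: $u$ is constant if
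\[
|Q_{2N}\cap\{|u|>1\}|\le\frac{10^{-7}}{\log N}\,|Q_{2N}|
\qquad\text{for infinitely many } N.
\]
Indeed, take a large such $N$ and $L=2N$. By \eqref{eq:step},
$A(r+1)\ge(1+50N^{-1}\log N)A(r)$ for at least $N/2$ integers $r\in[N,2N)$, and
so $A(2N)\ge N^4A(N)$. Now \eqref{eq:up} gives $A_{2N}(N)\le256\pi/N$. By
monotonicity all the numbers $A_L(r)$ vanish, and we conclude as in Section
\ref{ss:ded}.
\end{remark}

\end{document}
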